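# Minimax Recovery of the Topology of Density Ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how reliably the topology of the filaments, or of the $k$-dimensional ridge, of a density on $\mathbb R^d$ can be recovered from $n$ observations. We consider the whole ridge in a cube, including its end points and the points where eigenvalues of the Hessian coincide. No eigengap or non-degeneracy condition is imposed. Since no method succeeds in the worst case, we perturb an arbitrary density of Hölder smoothness $\beta$ by a small random cubic polynomial. For $\beta>4-2/(k+2)$, the minimax probability of reporting a wrong topology is of exact order $n^{-\gamma/(2\beta+d)}$, where $\gamma=\beta-2-(k+1)(4-\beta)_+$. The ridge of a kernel estimator attains this rate. Below the threshold, which is $10/3$ for filaments, no estimator can find even the number of connected components with vanishing risk. We also obtain a matching of the estimated and the true ridge that is nearly an isometry, and a finite-sample certificate for the estimated topology. The upper bounds hold for all sets defined by polynomial inequalities in the derivatives of the density.

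## 1. Introduction

Filaments of a density serve as models for fault lines, blood vessels and the cosmic web. The questions asked about them are often topological. How many separate filaments are there? Which of them form loops, and which ones end? Qiao and Polonik (2016) name the topological description of the cosmic web as a motivation for their work, and point to entire filament structures as the object of interest beyond single curves. Our goal is to find out when, and how well, such questions can be answered from a sample. We use the definition of Eberly (1996).

**Definition 1.1 (ridge points).** Let $1\le k\le d-1$, and let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\nabla^2f(x)$. Then $x$ is a *$k$-ridge point* of $f$ if, for some corresponding orthonormal eigenvectors $V_1,\dots,V_d$,
$$\langle\nabla f(x),V_i\rangle=0\ \text{ for } i>k,\qquad\text{and}\qquad\lambda_{k+1}<0 .$$
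The set of these points in $\mathcal H=[-1,1]^d$ is denoted by $\mathcal L_k(f)$. Filaments are the case $k=1$.

Earlier statistical work includes rates in Hausdorff distance (Genovese et al. 2014), limit laws and confidence regions (Qiao and Polonik 2016, Chen et al. 2015, Qiao 2021, 2023), and algorithms (Qiao and Polonik 2025, Qiao 2026). The closest topological result is that of Genovese et al. (2014), who show that a thickened estimate is nearly homotopic to the ridge. Homology inference for manifolds and for level sets is studied by Balakrishnan et al. (2012) and Bobrowski et al. (2017).

The theory for ridges assumes an eigengap $\lambda_k>\lambda_{k+1}$, and it excludes points at which the ridge ends. These restrictions are substantial. For example, near the origin the filament of $x_1+x_1^2/2+x_1x_2^2/2$ is the half-line $\{x_2=0,\ x_1<0\}$. The map $(\langle\nabla f,V_2\rangle,\lambda_2)$ has a non-degenerate zero at its end. Hence every function close to this one in $C^2$ violates assumption (F6) of Qiao and Polonik (2016) near the origin. Damon (1999) and Miller (1998) showed that end points and eigenvalue crossings belong to the structure of generic ridges. One can cut such places out of the region under study, but then nothing is learned about how the remaining pieces fit together.

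Keeping them in leads to a second difficulty. Every Hölder ball contains pairs of densities that are statistically indistinguishable and whose ridges differ in topology, so the worst-case error probability does not tend to zero. We therefore follow the idea of smoothed analysis (Spielman and Teng 2004). The density is chosen in the least favorable way and is then changed by a random cubic polynomial of fixed, arbitrarily small size.

We obtain three kinds of results:

1. an upper bound for the probability that the estimated ridge is not isotopic to the true one, and a matching lower bound for all estimators;
2. for almost every density, a homeomorphism of the window that carries the true ridge onto the estimated one and nearly preserves distances;
3. a certificate, valid for every density in a Hölder ball, that the estimated topology is correct.

For filaments our main result (Theorem 3.1) reads as follows.

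*The minimax probability of misidentifying the topology of $\mathcal L_1(f)$ is of order*
$$n^{-\frac{\beta-2}{2\beta+d}}\ \text{ if }\beta\ge4,\qquad n^{-\frac{3\beta-10}{2\beta+d}}\ \text{ if }\tfrac{10}{3}<\beta\le4,\qquad 1\ \text{ if }\beta<\tfrac{10}3 .$$

*Discussion:* (a) The usual stability arguments for the ridge involve third derivatives. Nevertheless, for $\beta\ge4$ the topology is recovered at the pointwise rate for *second* derivatives, with no logarithmic factor. Estimating third derivatives consistently is also not enough, as the range $3<\beta<10/3$ shows.

(b) Several ideas are borrowed. That transversality of jets makes a singular set stable goes back to Thom. Quantitative versions for semialgebraic singularities, in terms of the $C^{r+1}$ distance, are given by Breiding et al. (2022) and Lerario and Stecconi (2020). The use of semialgebraic geometry to measure near-critical values follows Yomdin and Comte (2004), and "almost every" is understood as in Hunt et al. (1992). Our lower bound for rough densities is in the spirit of Whitney's (1935) function with many critical values. The main new tools are a volume bound that weighs the two highest orders of derivatives differently (Lemma 5.3), and a random construction showing that this bound is sharp (Section 5.5).

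Section 2 introduces the estimators and Section 3 states the results. Section 4 gives a summary, and Section 5 contains the proofs.

## 2. Notation and definition of the estimators

Two sets $A,B\subset\mathcal H$ are *isotopic*, written $A\simeq B$, if there is a continuous path $\psi_t$ of homeomorphisms of $\mathcal H$ with $\psi_0=\mathrm{id}$ and $\psi_1(A)=B$. Isotopic sets have the same homology, the same knots and links, and the same number $\mathrm{cc}(\cdot)$ of connected components.

Let $\mathcal U=[-2,2]^d$ and $\ell=\lceil\beta\rceil-1$. The norm $\|f\|_\beta$ is the largest of the supremum norms on $\mathcal U$ of the derivatives of order at most $\ell$, and of the $(\beta-\ell)$-Hölder constants of those of order $\ell$. Probabilities of events not known to be measurable are outer probabilities.

**Features.** Let $P_r$ be the space of polynomials of degree at most $r$ on $\mathbb R^d$, with Euclidean coordinates $\partial^aQ(0)$, $|a|\le r$. Put $N=\dim P_{r+1}$. The jet $j^rg(x)\in P_r$ has coordinates $\partial^ag(x)$. We write $\pi:P_{r+1}\to P_r$ for truncation and $\tau_yQ=Q(y+\cdot)$ for translation. Then
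$$\tfrac{\partial}{\partial x_i}\,j^rg(x)=\partial_i\big(j^{r+1}g(x)\big),\qquad j^{r+1}Q(y)=\tau_yQ\ \ (Q\in P_{r+1}),\qquad\det\tau_y=1 .$$

A set is *semialgebraic* if it is a finite Boolean combination of sets given by polynomial inequalities. A *feature of type $(r,k)$*, $0\le k\le d-1$, is a semialgebraic set $S\subset P_r$ whose topological boundary $\partial S$ has codimension at least $d-k$. It defines the set
$$S(g)=\{x\in\mathcal H:\ j^rg(x)\in S\}.$$
The ridge is a feature of type $(2,k)$. Indeed, its jets are parametrized by the value of $f$, an orthonormal frame, $d$ eigenvalues, and only $k$ of the $d$ coordinates of the gradient.

**The estimator.** Given independent observations $X_1,\dots,X_n$, let
$$\hat f(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big).$$
We estimate $S(f)$ by $S(\hat f)$, and in particular $\mathcal L_k(f)$ by $\mathcal L_k(\hat f)$.

**Perturbed families.** For $\theta\in\Theta=[-\sigma,\sigma]^N$, let $p_\theta\in P_{r+1}$ have coordinates $\theta$. A *perturbed family* is a measurable family $(f_\theta)_{\theta\in\Theta}$ of probability densities on $\mathbb R^d$ with $f_\theta=f_0+p_\theta$ on $\mathcal U$. We write $\bar P$ for the law under which $\theta$ is uniform on $\Theta$ and, given $\theta$, the sample is drawn from $f_\theta$.

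**Regular and degenerate functions.** By Lemma 5.1 below, $\partial S$ can be partitioned into finitely many semialgebraic $C^1$ manifolds which, together with the open set $P_r\setminus\partial S$, have good flow properties. We fix such a partition and call its members *strata*. For $I\subset\{1,\dots,d\}$, let $D_I$ be the union over all strata $A$ of
$$D_{A,I}=\big\{\zeta\in P_{r+1}:\ \pi\zeta\in A,\ \ T_{\pi\zeta}A+\operatorname{span}\{\partial_i\zeta:i\in I\}\ne P_r\big\}.$$
For $x\in\mathcal H$, let $I(x)=\{i:|x_i|<1\}$. A function $g\in C^{r+1}(\mathcal H)$ is *regular* if $j^{r+1}g(x)\notin D_{I(x)}$ for all $x\in\mathcal H$. This is transversality of $j^rg$ to all strata, on every face of the cube. It allows end points and multiple eigenvalues.

We call $g$ *$(\delta,\eta)$-degenerate* on a set if the set contains a point $x$ such that, for some $\zeta\in D_{I(x)}$,
$$|\pi(j^{r+1}g(x)-\zeta)|\le\delta\eta\qquad\text{and}\qquad|j^{r+1}g(x)-\zeta|\le\eta .$$

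For $\beta>r+1$ we use the abbreviations
$$\alpha=\min\{\beta-r-1,\,1\},\qquad\gamma=\beta-r-(k+1)(r+2-\beta)_+,\qquad\delta_h=h^{(\beta-r)/(1+\alpha)} .$$
We have $\gamma>0$ exactly when $\beta>\beta_*:=r+2-\frac2{k+2}$. For $h\le 1$, checking the cases $\beta\le r+2$ and $\beta>r+2$ gives
$$\delta_h\le h,\qquad\delta_h^{1+\alpha}=h^{\beta-r},\qquad\delta_h^{\alpha}\ge h^{\beta-r-1},\qquad\delta_h^{(k+2)\alpha-k}=h^\gamma. \tag{2.1}$$

## 3. Main results

### 3.1 Assumptions and their discussion

- **(F1)** $\mathfrak F$ is the class of all perturbed families with $\|f_\theta\|_\beta\le L$ for every $\theta$.
- **(F2)** $\sigma>0$ is fixed, and $\|p_\theta\|_\beta\le f_*/2$ on $\Theta$, where $f_*=\min\{L,4^{-d}\}/2$.
- **(K1)** $K$ is infinitely differentiable, is supported in the unit ball and integrates to one. Its moments of orders $1,\dots,\lceil\beta\rceil-1$ vanish.
- **(H1)** $h=n^{-1/(2\beta+d)}$.

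**Discussion of the assumptions.**

1. Smoothness is the only condition on the density.
2. Assumption (F2) leaves room in $\mathfrak F$ for the lower bound. It holds for all small $\sigma$.
3. The upper bounds use only that $\theta$ has a bounded density. They therefore hold for every prior on the Hölder ball under which the Taylor polynomial of degree $r+1$ at the origin has a uniformly bounded conditional density, given the remainder on $\mathcal U$.

Constants may depend on $d,S,\beta,L,\sigma$ and $K$, but not on $n$.

### 3.2 The topology of ridges

**Theorem 3.1.** *Let $1\le k\le d-1$, $r=2$ and $\beta>2$. Put $\beta_*=4-\frac2{k+2}$ and $\gamma=\beta-2-(k+1)(4-\beta)_+$. Under (F1), (F2), (K1) and (H1) there are $c,C>0$ such that the following holds for all large $n$.*

*(a) If $\beta>\beta_*$, then*
$$\sup_{\mathfrak F}\bar P\big(\mathcal L_k(\hat f)\not\simeq\mathcal L_k(f_\theta)\big)\le C\,n^{-\gamma/(2\beta+d)} .$$

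*(b) Every estimator $\hat N$, even one that is told $\theta$, satisfies*
$$\sup_{\mathfrak F}\bar P\big(\hat N\ne\mathrm{cc}(\mathcal L_k(f_\theta))\big)\ \ge\ c\cdot\begin{cases}n^{-\gamma/(2\beta+d)},&\beta>\beta_*,\\ 1/\log n,&\beta=\beta_*,\\ 1,&\beta<\beta_*.\end{cases}$$

So counting the components is as hard as finding the full isotopy type. In the setting of Qiao and Polonik (2016), where $d=2$ and $\beta=4$, the rate is $n^{-1/5}$. For filaments in three dimensions with $\beta=4$ it is $n^{-2/11}$.

The heuristic behind the exponent is as follows. Locally the ridge is the zero set of a function of $k+1$ variables built from second derivatives, and its topology changes when a critical value of this function crosses zero. To first order, a critical value moves by the error in the function, which is $h^{\beta-2}$. The larger error in the slope does not enter. For $\beta<4$, a rough density can produce about $h^{-(k+1)(4-\beta)}$ nearly critical places at scale $h$, each with its own chance of a crossing.

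### 3.3 General features

Part (a) of Theorem 3.1 is a special case of the next result.

**Theorem 3.2.** *Let $S$ be a feature of type $(r,k)$ and $\beta>\beta_*$. Under (F1), (K1) and (H1), for all large $n$,*
$$\sup_{\mathfrak F}\bar P\big(S(\hat f)\not\simeq S(f_\theta)\big)\le C\,n^{-\gamma/(2\beta+d)} .$$

The theorem covers, for instance:

- ridges of $\log f$, and ridges restricted to $\{f\ge t\}$, of type $(2,k)$;
- the set where the gradient is an eigenvector of the Hessian (cf. Novikov et al. 2006), of type $(2,1)$, whose branches cross at the critical points;
- the stable ridge of Qiao (2026), of type $(3,k)$;
- upper level sets, of type $(0,d-1)$, with rate $n^{-\beta/(2\beta+d)}$ for $\beta\ge2$.

Finitely many features can be handled with one common isotopy, by applying Lemma 5.1 to the union of their boundaries. Thus modes and saddles can be marked on the ridge at no cost in the rate.

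### 3.4 Matching and certification

The next result concerns a fixed density.

**Theorem 3.3.** *Let $S$ be a feature of type $(r,k)$.*

*(a) If $\beta>\beta_*$ and $\|f\|_\beta<\infty$, then $f+p$ is regular for Lebesgue almost every $p\in P_{r+1}$.*

*(b) Let $f$ be regular, and let $\tilde f_n$ be any estimator with $\|\tilde f_n-f\|_{C^{r+1}(\mathcal H)}=o_p(1)$. With probability tending to one there is a homeomorphism $\psi_n$ of $\mathcal H$, isotopic to the identity, such that*
$$\psi_n(S(f))=S(\tilde f_n),\qquad\sup_{\mathcal H}|\psi_n-\mathrm{id}|\le C_f\|\tilde f_n-f\|_{C^r(\mathcal H)},\qquad\operatorname{Lip}(\psi_n-\mathrm{id})=o_p(1).$$

*(c) Suppose in addition that $f$ is a density with $\|f\|_\beta<\infty$ for some $\beta>r+1$. Then $\hat f$, with (K1) and $h=(\log n/n)^{1/(2\beta+d)}$, satisfies (b), and $\sup_{\mathcal H}|\psi_n-\mathrm{id}|=O_p(h^{\beta-r})$.*

For ridges, this extends the Hausdorff rate known under an eigengap to the entire ridge of almost every density. Since $\psi_n$ is nearly an isometry, lengths, areas and distances measured along the ridge are estimated with relative error $o_p(1)$.

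Finally, the data can tell whether the estimated topology should be trusted.

**Theorem 3.4.** *Let $S$ be a feature of type $(r,k)$ and $\beta>\beta_*$. Assume (K1), and let $h=(\log n/n)^{1/(2\beta+d)}$. Call $S(\hat f)$ certified if $\hat f$ is not $(\delta_h,\Lambda\delta_h^\alpha)$-degenerate on $\mathcal H$. There are $\Lambda$ and $n_0$, depending only on $d,S,\beta,L,K$, such that for $n\ge n_0$*
$$\sup_{\|f\|_\beta\le L}P_f\big(S(\hat f)\text{ is certified and }S(\hat f)\not\simeq S(f)\big)\le\frac1n .$$
*Moreover, for all large $n$,*
$$\sup_{\mathfrak F}\bar P\big(S(\hat f)\text{ is not certified}\big)\le C\Big(\frac{\log n}n\Big)^{\gamma/(2\beta+d)} .$$

The first bound involves no perturbation. For ridges, Theorem 3.1(b) shows that the second is optimal up to the logarithm.

## 4. Summary and outlook

We have found the minimax rate for recovering the topology of a ridge of any dimension, and the smoothness threshold below which recovery is impossible. The plug-in estimator attains the rate without any assumption on the geometry of the ridge.

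Some questions remain open. At the single value $\beta=\beta_*$ we rule out polynomial rates, but we do not decide whether the risk tends to zero. The lower bound is proved for ridges only. Our bandwidths depend on $\beta$, and we have not addressed the efficient computation of the certificate.

## 5. Proofs

We use the following standard facts on semialgebraic sets and maps (van den Dries 1998).

- **(A1)** Sets defined from semialgebraic sets by first-order formulas are semialgebraic. Taking the closure does not raise the dimension.
- **(A2)** The domain of a semialgebraic map is a finite union of $C^2$ cells on which the map is $C^2$. The dimension of the image is the largest rank on these cells. The dimension of the domain is at most that of the image plus the largest dimension of a fiber.
- **(A3)** From a semialgebraic family of non-empty sets one can select a point that depends semialgebraically on the parameter.
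- **(A4)** The number of components of the members of a semialgebraic family is bounded.

We also use Lipschitz stratifications in the sense of Mostowski (1985). For existence see Parusiński (1994) and Nguyen and Valette (2016), and for the extension property see Parusiński (1988, Proposition 1.5).

- **(A5)** Let $Z$ be a compact semialgebraic set with finitely many given semialgebraic subsets. Then $Z$ has a finite partition into semialgebraic $C^1$ manifolds such that each given subset is a union of them, and the union $Z^j$ of those of dimension at most $j$ is closed. Moreover, if $Z^{j-1}\subset Z'\subset Z^j$ with $Z'$ compact, then every Lipschitz vector field on $Z'$ tangent to these manifolds extends to such a field on $Z$.

### 5.1 Strata and degenerate jets

**Lemma 5.1.** *The strata can be chosen so that:*

*(i) for every stratum $A$, $z\in A$ and $v\in T_zA$, there is a compactly supported Lipschitz field $W$ on $P_r$, tangent to all strata, with $W(z)=v$;*

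*(ii) the flow of every compactly supported Lipschitz field tangent to all strata preserves $S$ and its complement.*

**Proof.** The map $\iota(z)=z/\sqrt{1+|z|^2}$ is a semialgebraic diffeomorphism of $P_r$ onto the open unit ball. Apply (A5) to the closure $Z$ of $\iota(\partial S)$, with the subsets $\iota(\partial S)$ and $\iota(S\cap\partial S)$, and pull the partition back to $\partial S$.

For the open stratum, (i) is clear. For a stratum of dimension $j$ in $\partial S$, take the field that is zero on $Z^{j-1}$ and equals $d\iota(v)$ at $\iota(z)$. It is Lipschitz because $Z^{j-1}$ is closed. Extend it to $Z$ by (A5), and then componentwise to a Lipschitz field on the ambient space. Multiplying by a cutoff supported in the open ball and pulling back gives (i).

For (ii), a trajectory that meets a stratum stays in it for nearby times, by existence of solutions within the stratum and uniqueness in $P_r$. Since the time axis is connected, the trajectory stays there forever. Each stratum in $\partial S$, and each component of $P_r\setminus\partial S$, is either contained in $S$ or disjoint from it. $\square$

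The next lemma is the dimension count behind Thom's transversality theorem (cf. Gromov 1986, Section 1.3.2). We include a proof for our setting.

**Lemma 5.2.** $\dim D_{A,I}\le N-|I|-1$.

**Proof.** For $0\le\ell\le r$, let $E_\ell$ be the set of pairs $(\zeta,\nu)$ such that $\pi\zeta\in A$, the polynomial $\nu\in P_r$ has degree exactly $\ell$ and is a unit normal to $A$ at $\pi\zeta$, and $\nu\cdot\partial_i\zeta=0$ for $i\in I$. Then $D_{A,I}$ is the union of the projections of the $E_\ell$.

Put $m=\dim P_\ell$, and consider the map $(\zeta,\nu)\mapsto(z,\nu)$ on $E_\ell$, where $z$ is the truncation of $\zeta$ to degree $\ell$. On each cell of $E_\ell$ the form $\nu\cdot dz$ vanishes, because $\pi\zeta$ moves in $A$. Hence its exterior derivative vanishes too. This is the standard contact form on $\mathbb R^m\times\mathbb S^{m-1}$, whose isotropic subspaces have dimension at most $m-1$. So the image has dimension at most $m-1$.

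In a fiber, the other $N-m$ coordinates of $\zeta$ satisfy the $|I|$ affine equations $\nu\cdot\partial_i\zeta=0$. These equations are independent. Indeed, the coordinates of degree $\ell+1$ enter the $i$th equation with the coefficients of the polynomial $s_i\sum_{|a|=\ell}\nu_as^a$, and these polynomials in $s$ are linearly independent. By (A2), $\dim E_\ell\le(m-1)+(N-m-|I|)$. $\square$

### 5.2 Stability of regular functions

**Proposition 5.1.** *Let $g$ be regular. There is $C_g$, and for every $\epsilon>0$ there is $c>0$, with the following property. If $\|\tilde g-g\|_{C^{r+1}(\mathcal H)}\le c$, then there is a homeomorphism $\psi$ of $\mathcal H$, isotopic to the identity, with*
$$\psi(S(g))=S(\tilde g),\qquad\sup|\psi-\mathrm{id}|\le C_g\|\tilde g-g\|_{C^r(\mathcal H)},\qquad\operatorname{Lip}(\psi-\mathrm{id})\le\epsilon .$$

**Proof.** Let $F=j^rg$, $\tilde F=j^r\tilde g$ and $Y(x)=\operatorname{diag}(1-x_i^2)$. By regularity, Lemma 5.1(i) and compactness, there are fields $W_1,\dots,W_q$ as in that lemma such that the matrix
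$$M(x)=\big[\,DF(x)Y(x),\ -W_1(F(x)),\ \dots,\ -W_q(F(x))\,\big]$$
maps onto $P_r$ for every $x\in\mathcal H$. Approximating a continuous right inverse, we find a smooth matrix $B(x)$ with $\|M(x)B(x)-\mathrm{Id}\|\le1/4$.

Let $\varphi_a$ be the time-one flow of $\sum_ja_jW_j$. For $|a|,|a'|\le\rho\le1$, the integral equation of the flow and Gronwall's inequality give
$$\begin{aligned}\Big|\varphi_a(z)-\varphi_{a'}(z)-\sum_j(a_j-a_j')W_j(z)\Big|&\le C\rho\,|a-a'|,\\ |\varphi_a(z)-\varphi_a(z')-(z-z')|&\le C\rho\,|z-z'| .\end{aligned}\tag{5.1}$$
For $w\in P_r$ with $|w|\le\rho$, write $B(x)w=(b,a)\in\mathbb R^d\times\mathbb R^q$ and define
$$\Gamma(x,w)=\tilde F(x+Y(x)b)-\varphi_a(F(x)).$$
For small $\rho$ we have $|b_i|\le1/2$, so $x+Y(x)b\in\mathcal H$. Let $\omega$ be the modulus of continuity of $DF$, and put $\epsilon'=C(c+\rho+\omega(C\rho))$. Then
$$\begin{aligned}|\Gamma(x,w)-\Gamma(x,w')-M(x)B(x)(w-w')|&\le\epsilon'|w-w'|,\\|\Gamma(x,w)-\Gamma(x',w)|&\le\epsilon'|x-x'| .\end{aligned}$$
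The first bound follows from the mean value theorem and (5.1). For the second, write $\Gamma$ as the difference of $\tilde F(x+Yb)-F(x)$ and $\varphi_a(F(x))-F(x)$. The former has $x$-derivative $D\tilde F(x+Yb)(\mathrm{Id}+O(\rho))-DF(x)$. The latter is $C\rho$-Lipschitz in $x$ by (5.1).

Choose $\rho$, and then $c$, so small that $\epsilon'\le1/4$ and $|\Gamma(x,0)|=|\tilde F(x)-F(x)|\le\rho/2$. Then $w\mapsto w-\Gamma(x,w)$ is a $\frac12$-contraction of the $\rho$-ball. Its fixed point $w(x)$ satisfies $|w(x)|\le2|\tilde F(x)-F(x)|$ and is $2\epsilon'$-Lipschitz in $x$.

With $(b(x),a(x))=B(x)w(x)$, let $\psi(x)=x+Y(x)b(x)$. The two asserted bounds follow, since $\operatorname{Lip}(\psi-\mathrm{id})\le C\epsilon'$. Also $\tilde F(\psi(x))=\varphi_{a(x)}(F(x))$. By Lemma 5.1(ii), $\psi(x)\in S(\tilde g)$ if and only if $x\in S(g)$.

Finally, we may assume $\epsilon<1$. Let $\Pi$ be the nearest-point projection onto $\mathcal H$. For $0\le t\le1$, the map $x\mapsto x+t(\psi-\mathrm{id})(\Pi x)$ is a homeomorphism of $\mathbb R^d$. It maps $\mathcal H$ into itself, and it leaves unchanged every coordinate with $|x_i|\ge1$. Hence it maps $\mathcal H$ onto itself, and these maps form the required isotopy. $\square$

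**Corollary 5.1.** *(i) If $(1-t)g+t\tilde g$ is regular for all $t\in[0,1]$, then $S(g)\simeq S(\tilde g)$. (ii) If $g$ is regular, then $\mathrm{cc}(S(g))<\infty$.*

**Proof.** In (i), the isotopy type is locally constant in $t$. For (ii), approximate $g$ in $C^{r+1}(\mathcal H)$ by a polynomial $\tilde g$. Then $S(g)\simeq S(\tilde g)$, and $S(\tilde g)$ is semialgebraic. $\square$

### 5.3 The volume of nearly degenerate perturbations

Let $\mathbb R^I$ be the coordinate subspace belonging to $I$, and let $e=|I|$.

**Lemma 5.3.** *Fix $M>0$. For $0<\delta\le\eta\le1$, let $\mathcal B(\delta,\eta)$ be the set of $Q\in P_{r+1}$ with $|Q|\le M$ for which there are $y\in\mathbb R^I$ and $\zeta\in D_I$ with*
$$|y|\le\delta,\qquad|\pi(\tau_yQ-\zeta)|\le\delta\eta,\qquad|\tau_yQ-\zeta|\le\eta .$$
*Then $\operatorname{vol}\mathcal B(\delta,\eta)\le C\,\delta^{e+1}\eta\,(\eta/\delta)^{k+1}$, where $C$ does not depend on $\delta$ and $\eta$.*

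**Proof.** It suffices to treat $D_{A,I}$ for one stratum $A\subset\partial S$. Its codimension $\ell$ satisfies $\ell\ge d-k\ge1$. By (A3), choose $(y,\zeta)$ as a semialgebraic function of $(Q,\delta,\eta)$. Write
$$y=\delta u,\qquad\tau_yQ=\zeta+E,\qquad E=\delta\eta\,v+\eta\,w,$$
with $v\in P_r$ and $w$ homogeneous of degree $r+1$. The map $\Xi=(\zeta,u,v,w)$ is bounded by a constant.

Fix $\delta$ and $\eta$. After removing a null set, $\mathcal B(\delta,\eta)$ is open and $\Xi$ is $C^1$ in $Q$. Differentiating $\tau_yQ=\zeta+E$ gives
$$\tau_y\,dQ=d\zeta+\delta\eta\,dv+\eta\,dw-\delta\sum_{i\in I}(\partial_i\zeta+\partial_iE)\,du_i .$$
At a given $Q$, choose an orthonormal basis $\nu_1,\dots,\nu_N$ of $P_{r+1}$ such that $\nu_1,\dots,\nu_\ell\in P_r$ are normal to $A$ at $\pi\zeta$, and $\nu_1\cdot\partial_i\zeta=0$ for $i\in I$. This is possible because $\zeta\in D_{A,I}$.

Consider the $N$ linear forms $\nu_j\cdot\tau_y\,dQ$, whose determinant is $\pm1$. For $j\le\ell$ we have $\nu_j\cdot d\zeta=0$ and $\nu_j\cdot dw=0$. Also $|\partial_iE|\le\eta$ and $\delta\le\eta$. Writing $\omega_j$ for a linear combination of the components of $du,dv,dw$ with bounded coefficients, we obtain
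$$\nu_j\cdot\tau_y\,dQ=\begin{cases}\delta\eta\,\omega_1,&j=1,\\ \delta\,\omega_j,&2\le j\le\ell,\\ \nu_j\cdot d\zeta+\eta\,\omega_j,&j>\ell .\end{cases}$$
Expand the determinant multilinearly. By Lemma 5.2, $d\zeta$ has rank at most $N-e-1$. So every non-zero term takes $\eta\,\omega_j$ from at least $(e+1-\ell)_+$ of the last $N-\ell$ rows. Therefore
$$1\le C\,\delta^\ell\,\eta^{1+(e+1-\ell)_+}\sum_J|\det d\,\Xi_J| ,\tag{5.2}$$
where $\Xi_J$ runs over all selections of $N$ coordinates of $\Xi$.

A point with $\det d\,\Xi_J\neq0$ is isolated in its fiber. By (A4), the number of such points in a fiber is bounded, uniformly in the fiber and in $(\delta,\eta)$. Since $\Xi$ is bounded, the area formula gives $\int|\det d\,\Xi_J|\,dQ\le C$. Integrating (5.2), we get
$$\operatorname{vol}\mathcal B(\delta,\eta)\le C\delta^\ell\eta^{1+(e+1-\ell)_+}.$$
If $\ell\ge e+1$, this is at most $C\delta^{e+1}\eta$. Otherwise it equals $C\delta^{e+1}\eta(\eta/\delta)^{e+1-\ell}$, and $e+1-\ell\le k+1$. $\square$

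The cube $\mathcal H$ is the disjoint union of its relatively open faces, including its interior. A *$\delta$-cell* is the part of a face within distance $\delta$ of a point $x_0$ of that face, called the center. A face of dimension $e$ is covered by $C\delta^{-e}$ such cells.

**Proposition 5.2.** *Let $\beta>r+1$ and $\|f\|_\beta\le L$, and let $\theta$ be uniform on $\Theta$, with any $\sigma>0$. There are $c_0,C>0$ such that for every $\delta$-cell in a face of dimension $e$, and $1\le t\le c_0\delta^{-\alpha}$,*
$$P\big(f+p_\theta\text{ is }(\delta,t\delta^\alpha)\text{-degenerate on the cell}\big)\le C\,t^{k+2}\,\delta^{e}\,\delta^{(k+2)\alpha-k}.$$

**Proof.** Let $Q=j^{r+1}(f+p_\theta)(x_0)=j^{r+1}f(x_0)+\tau_{x_0}p_\theta$. It is bounded and has density at most $(2\sigma)^{-N}$. For $x=x_0+y$ in the cell, Taylor's theorem shows that $j^{r+1}(f+p_\theta)(x)-\tau_yQ$ has norm at most $C_0\delta^\alpha$, and that its truncation has norm at most $C_0\delta^{1+\alpha}$. So the event implies $Q\in\mathcal B(\delta,(1+C_0)t\delta^\alpha)$. Take $c_0=1/(1+C_0)$ and apply Lemma 5.3. $\square$

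### 5.4 Proofs of Theorems 3.2–3.4

Let $f$ be a density with $\|f\|_\beta\le L$, let $h\le1/2$, and write $\delta=\delta_h$. For $x_0\in\mathcal H$, let $\xi(x_0)$ be the smallest number such that
$$|j^r(\hat f-f)(x)|\le\xi(x_0)\,h^{\beta-r},\qquad|j^{r+1}(\hat f-f)(x)|\le\xi(x_0)\,h^{\beta-r-1}$$
for all $x$ with $|x-x_0|\le h$. By (2.1), these two bounds are at most $\delta\eta$ and $\eta$ respectively, with $\eta=\xi(x_0)\delta^\alpha$.

**Lemma 5.4.** *For all $q\ge1$,*
$$\big(\mathbb E\,\xi(x_0)^q\big)^{1/q}\le C\Big(1+h^{-\beta}\sqrt{\frac q{nh^d}}+h^{-\beta}\frac q{nh^d}\Big).$$

**Proof.** By (K1), the bias of $\partial^a\hat f$ is at most $Ch^{\beta-|a|}$ for $|a|\le r+1$. Let $Z(u)=(\hat f-\mathbb E\hat f)(x_0+hu)$ for $u\in[-1,1]^d$. Each $\partial^aZ(u)$ with $|a|\le r+1+d$ is a sum of independent centered terms. The terms, and the variance of the sum, are bounded by $C/(nh^d)$. By Bernstein's inequality, its $L^q$ norm is at most $C\big(\sqrt{q/(nh^d)}+q/(nh^d)\big)$. The Sobolev inequality $\sup|w|\le C\sum_{|a|\le d}\int|\partial^aw|$ on the cube, together with Minkowski's inequality, gives the same bound for the suprema of the derivatives of order at most $r+1$. $\square$

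**Proof of Theorem 3.2.** Under (H1), Lemma 5.4 gives $P_{f_\theta}(\xi(x_0)>t)\le C_qt^{-q}$ for every $q$, uniformly in $\theta$ and $x_0$.

Cover the faces by $\delta$-cells, and suppose that $S(\hat f)\not\simeq S(f_\theta)$. By Corollary 5.1(i), there are $s\in[0,1]$ and $x\in\mathcal H$ with
$$j^{r+1}\big(f_\theta+s(\hat f-f_\theta)\big)(x)\in D_{I(x)} .$$
Hence $f_\theta$ is $(\delta,\xi(x_0)\delta^\alpha)$-degenerate on a cell containing $x$, where $x_0$ is the center of that cell.

Fix a cell, and let $J$ be the largest integer with $2^J\le c_0\delta^{-\alpha}$. Split according to whether $\xi(x_0)\le1$, or $2^{j-1}<\xi(x_0)\le2^j$ with $1\le j\le J$, or $\xi(x_0)>2^J$. The event that $f_\theta$ is $(\delta,2^j\delta^\alpha)$-degenerate depends on $\theta$ only. Conditioning on $\theta$ and using Proposition 5.2, we bound the probability for this cell by
$$C\delta^e\delta^{(k+2)\alpha-k}\sum_{j=0}^J2^{j(k+2)}2^{-jq}+C\delta^{\alpha q}.$$
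Take $q$ large and sum over the cells. The total is at most $C\delta^{(k+2)\alpha-k}$, which equals $Ch^\gamma$ by (2.1). $\square$

For the other two theorems let $h=(\log n/n)^{1/(2\beta+d)}$. Apply Lemma 5.4 and Markov's inequality, with $q$ a large multiple of $\log n$, to the $O(h^{-d})$ centers of a covering of $\mathcal H$ by balls of radius $h$. This gives constants $\Lambda\ge1$ and $n_0$ such that for $n\ge n_0$, with probability at least $1-1/n$,
$$|j^r(\hat f-f)|\le\Lambda h^{\beta-r}\quad\text{and}\quad|j^{r+1}(\hat f-f)|\le\Lambda h^{\beta-r-1}\quad\text{on }\mathcal H. \tag{5.3}$$

**Proof of Theorem 3.3.** A function that is not regular is $(\delta,\delta^\alpha)$-degenerate for every $\delta>0$. Summing Proposition 5.2 over the cells, we see that $f+p_\theta$ fails to be regular with probability at most $C\delta^{(k+2)\alpha-k}$. The exponent is positive, so this probability is zero. As $\sigma$ is arbitrary, (a) follows. Part (b) follows from Proposition 5.1, and (c) from (b) and (5.3). $\square$

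**Proof of Theorem 3.4.** Suppose that (5.3) holds. If $S(\hat f)$ is certified, then by (2.1) every function on the segment from $\hat f$ to $f$ is regular, so $S(\hat f)\simeq S(f)$. If it is not certified, then $f$ is $(\delta,2\Lambda\delta^\alpha)$-degenerate on $\mathcal H$. For $f=f_\theta$, Proposition 5.2 bounds the probability of this by $Ch^\gamma$. Finally, $1/n\le h^\gamma$ for large $n$. $\square$

### 5.5 Proof of Theorem 3.1

Part (a) follows from Theorem 3.2. We prove (b), assuming $\beta>3$ until the last step. Let $h=n^{-1/(2\beta+d)}$.

**Step 1: A degenerate ridge point.** Write points of $\mathbb R^d$ as $(x,y)$ with $x\in\mathbb R^{k+1}$ and $y\in\mathbb R^{d-k-1}$, and put $z=x_{k+1}$. If $k=d-1$, all terms involving $y$ are omitted. Let
$$Q_0=x_1-\tfrac12(z^2+|y|^2)-\tfrac12x_1z^2 .$$
At the origin the gradient is $e_1$, and the Hessian has $k$ eigenvalues $0$ and $d-k$ eigenvalues $-1$.

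For 2-jets near $\pi Q_0$, project the gradient onto the span of the last $d-k$ eigenvectors. Let $\Phi=(\Phi_z,\Phi_y)$ be the $z$- and $y$-components of the result. The map $\Phi$ is smooth, and near $\pi Q_0$ the ridge condition is $\Phi=0$. By first-order perturbation of eigenvectors, its differential at $\pi Q_0$ in the direction $w\in P_2$ is
$$d\Phi_i(w)=\partial_iw(0)-\partial_1\partial_iw(0),\qquad i\in\{z,y_1,y_2,\dots\}. \tag{5.4}$$
Write $G^g=\Phi\circ j^2g$. For $g=Q_0$, formula (5.4) shows that at the origin
$$G^g=0,\qquad DG^g_z=0,\qquad\partial_xG^g_y=0,\qquad\partial_yG^g_y=-\mathrm{Id}. \tag{5.5}$$

Let $q(x)$ be a homogeneous quartic with $\partial_1\partial_zq=-|x|^2$, and let $g_0=Q_0+Mq$. Then (5.5) also holds for $g_0$. Let $V=[-\varrho,\varrho]^d$ with $\varrho$ small. If $\epsilon_0$ is small and $g$ is within $\epsilon_0$ of $g_0$ or of $Q_0$ in $C^3(V)$, then $y\mapsto y+G_y^g(x,y)$ is a contraction. So $G^g_y(x,y)=0$ has a unique solution $y_g(x)$ with $(x,y_g(x))\in V$, and $|y_g(x)|_\infty\le\varrho/2$. Put
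$$u_g(x)=G^g_z(x,y_g(x)).$$
The ridge of $g$ in $V$ is then $\{(x,y_g(x)):u_g(x)=0\}$.

By (5.4), $u_{g_0}(x)=u_{Q_0}(x)+M|x|^2+O(|x|^3)$. By (5.5), $u_{Q_0}$ and its gradient vanish at $0$. We fix $M$ large, and then $\varrho$ small, so that $u_{g_0}$ has a positive definite Hessian on $[-\varrho,\varrho]^{k+1}$. Its minimum is $u_{g_0}(0)=0$.

**Step 2: A bump that creates a component.** Let $\chi$ be smooth, even in $x_1$, supported in $(-1,1)^d$ and equal to one on $[-\frac12,\frac12]^d$. Put $b=x_1z\chi$, so that $\int b=0$. For $v\in\mathbb R^d$ let
$$b_v=h^\beta\,b\big((\cdot-v)/h\big),\qquad\mathcal C_v=v+[-h,h]^d .$$
Call $g$ *fragile at $x$* if $\|g-g_0\|_{C^3(V)}\le\epsilon_0/2$, $|x|_\infty\le\varrho/2$, and
$$u_g(x)<\tfrac12h^{\beta-2},\qquad u_g>0\ \text{ on }x+[-2h,2h]^{k+1}.$$

**Lemma 5.5.** *Let $g$ be fragile at $x$, let $|(x,y_g(x))-v|_\infty\le h/4$, and let $w$ be smooth and zero on $\mathcal C_v$. If $\varrho$ and $\epsilon_0$ are small and $n$ is large, then*
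$$\mathrm{cc}\big(\mathcal L_k(g+w+b_v)\big)\ge\mathrm{cc}\big(\mathcal L_k(g+w)\big)+1 .$$

**Proof.** Since $u_g>0$ over $\mathcal C_v$, the ridge of $g$ misses $\mathcal C_v$. Let $\tilde g=g+b_v$, and note that $\|b_v\|_{C^3}\to0$.

We have $|G^{\tilde g}-G^g|\le Ch^{\beta-2}$, so $|y_{\tilde g}(x)-y_g(x)|\le Ch^{\beta-2}=o(h)$. Thus $(x,y_{\tilde g}(x))$ lies in $v+[-\frac h2,\frac h2]^d$. On this cube, $j^2b_v$ equals $h^{\beta-2}$ times the polynomial $x_1z$, up to $O(h^{\beta-1})$. By (5.4), $G_z^{\tilde g}\le G_z^g-\frac34h^{\beta-2}$ there. By (5.5), $\partial_yG^g_z$ is as small as we wish, so replacing $y_g(x)$ by $y_{\tilde g}(x)$ changes $G_z^g$ by at most $\frac14h^{\beta-2}$. Hence
$$u_{\tilde g}(x)\le u_g(x)-\tfrac12h^{\beta-2}<0 .$$

At $x+2he_1$ the bump has no effect, so $u_{\tilde g}=u_g>0$ there. Therefore $u_{\tilde g}$ has a zero between the two points. This gives a ridge point of $\tilde g$ that is not one of $g$, and it must lie in the support of $b_v$.

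It follows that $\mathcal L_k(g+w+b_v)$ is the disjoint union of $\mathcal L_k(g+w)$, which misses $\mathcal C_v$, and a non-empty subset of the support of $b_v$. This support is a compact subset of the interior of $\mathcal C_v$, which proves the claim. $\square$

**Step 3: Reduction to the probability of being fragile.** Let $R$ be a random smooth function, independent of $\theta$, with $\|R\|_\beta$ bounded by a constant. Let $s$ be uniform on $[0,2h]^d$. For the points $v\in s+2h\mathbb Z^d$ with $\mathcal C_v\subset\mathcal H$, let $\omega_v$ be independent fair variables in $\{0,1\}$. On $\mathcal U$ define
$$f_\theta=f_*+\kappa\Big(g+\sum_v\omega_vb_v\Big),\qquad g=g_0+R+p,\qquad p=p_\theta/\kappa .$$
Spread the remaining mass uniformly over a fixed cube disjoint from $\mathcal U$. The bumps have disjoint supports, so their sum has bounded norm $\|\cdot\|_\beta$. For a small constant $\kappa$, assumption (F2) shows that $f_*/4\le f_\theta\le7f_*/4$ on $\mathcal U$, and that every realization of $(R,s,\omega)$ gives a family in $\mathfrak F$. The ridge of $f_\theta$ is that of $g+\sum\omega_vb_v$. By Theorem 3.3(a) and Corollary 5.1(ii), it has finitely many components almost surely.

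Let $\mathcal E$ be an event, determined by $(R,\theta)$, on which $g$ is fragile at a measurably chosen point $x$. Given $(R,\theta)\in\mathcal E$, with probability $4^{-d}$ some grid point $v$ satisfies $|(x,y_g(x))-v|_\infty\le h/4$. Condition also on $s$ and on all the $\omega$'s except $\omega_v$. By Lemma 5.5, the two values of $\omega_v$ give different numbers of components.

The Kullback–Leibler divergence between the two laws of the sample is at most
$$\frac{4n\kappa^2}{f_*}\int b_v^2=\frac{4\kappa^2}{f_*}\int b^2\le\frac12$$
for small $\kappa$. By Pinsker's inequality, every estimator errs with conditional probability at least $1/4$. Since a supremum is at least an average,
$$\sup_{\mathfrak F}\bar P\big(\hat N\ne\mathrm{cc}(\mathcal L_k(f_\theta))\big)\ge4^{-d-1}P(\mathcal E). \tag{5.6}$$

**Step 4: The case $\beta\ge4$.** Take $R=0$. For $p$ near $0$, the function $u_g$ is strictly convex and has a unique minimizer, which is close to $0$. The minimum value $\mu(p)$ is smooth in $p$, and $\mu(0)=0$. By (5.4) and (5.5), its derivative at $0$ in the direction $x_1z$ is $-1$.

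The density of $p$ is a positive constant near $0$. So the event $\mathcal E$ that $p$ is near $0$ and $0<\mu(p)<\frac12h^{\beta-2}$ has probability at least $ch^{\beta-2}$. On $\mathcal E$, $g$ is fragile at the minimizer. Now (5.6) gives the claim.

**Step 5: A rough density for $3<\beta<4$.** Here $\alpha=\beta-3$ and $\gamma=(k+2)\alpha-k$. Let $\chi_1$ be smooth on $\mathbb R^{k+1}$, supported in $(-2,2)^{k+1}$ and equal to one on $[-1,1]^{k+1}$. Let $T_{\ell,i}$ be independent cubic polynomials in $x$ with independent coordinates, uniform on $[-1,1]$. Define
$$R(x)=\kappa_1\sum_{\ell\ge0:\ 2^{-\ell}>h/8}\ \ \sum_{i\in\mathbb Z^{k+1}}2^{-\ell\beta}\,(\chi_1T_{\ell,i})(2^\ell x-i),$$
where $\kappa_1\le1$ is a small constant. Since $\sum_\ell\min\{2^{-\ell\alpha},2^{\ell(1-\alpha)}t\}\le Ct^\alpha$, we have $\|R\|_\beta\le C\kappa_1$ for every realization.

For $\zeta\in P_3$ near $Q_0$, define the smooth map
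$$\Psi(\zeta)=(\Psi_0(\zeta),\Psi'(\zeta))=(u_\zeta(0),\nabla u_\zeta(0))\in\mathbb R\times\mathbb R^{k+1}.$$
It vanishes at $Q_0$. Let $\zeta_x=j^3g(x,0)$. The function $g$ is a cubic polynomial plus a function of $x$ alone. Therefore the 3-jet of $g$ at $(x,y)$ equals that of $\zeta_x$ at $(0,y)$, for every $y$. It follows that
$$(u_g(x),\nabla u_g(x))=\Psi(\zeta_x)\qquad\text{whenever $\zeta_x$ is near }Q_0. \tag{5.7}$$

Single out the coordinates $t_0=\partial_1\partial_z\zeta(0)$ and $t_j=\partial_j\partial_1\partial_z\zeta(0)$, $1\le j\le k+1$, and put $t'=(t_1,\dots,t_{k+1})$. Cubic monomials in $x$ have zero 2-jet on $\{x=0\}$, so $\Psi_0$ does not depend on $t'$. By (5.4) and (5.5), at $Q_0$ we have $\partial\Psi_0/\partial t_0=-1$ and $\partial\Psi'/\partial t'=-\mathrm{Id}$. Fix a coordinate box $\mathcal N$ around $Q_0$ on which
$$|\partial\Psi_0/\partial t_0+1|\le\tfrac12,\qquad\|\partial\Psi'/\partial t'+\mathrm{Id}\|\le\tfrac12 . \tag{5.8}$$
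In particular, $\Psi$ is a submersion on $\mathcal N$.

Choose $\rho_0$ small, and then $\varrho_1$ and $\kappa_1$ much smaller. For $|p|\le\rho_0$ and $|x|_\infty\le2\varrho_1$, we then have $\zeta_x\in\mathcal N$ and $\|g-g_0\|_{C^3(V)}\le\epsilon_0/2$. Moreover, as $p$ ranges over $|p|\le\rho_0$, the jet $\zeta_x$ covers a fixed neighborhood of $Q_0$. For $x$ in the grid $\mathcal G=h\mathbb Z^{k+1}\cap[-\varrho_1,\varrho_1]^{k+1}$, let
$$\mathcal E_x=\big\{|p|\le\rho_0,\ \ \tfrac14h^{1+\alpha}<\Psi_0(\zeta_x)<\tfrac12h^{1+\alpha},\ \ |\Psi'(\zeta_x)|\le\kappa_1h^\alpha\big\}.$$

We have $|\zeta_x-\zeta_{x'}|\le C|x-x'|+C\kappa_1|x-x'|^\alpha$, with $C$ independent of $\kappa_1$. So on $\mathcal E_x$, (5.7) gives $|\nabla u_g|\le C(\kappa_1h^\alpha+h)$ throughout $x+[-2h,2h]^{k+1}$. For small $\kappa_1$ and large $n$, it follows that $u_g>0$ on this cube. Thus $g$ is fragile at $x$ on $\mathcal E_x$.

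**Step 6: The second moment.** Let $Z=\sum_{x\in\mathcal G}\mathbf 1_{\mathcal E_x}$. Given $R$, the jet $\zeta_x$ is a volume-preserving affine function of $p$. Since $\Psi$ is a submersion vanishing at $Q_0$,
$$P(\mathcal E_x)\asymp h^{1+\alpha}h^{(k+1)\alpha}=h^{k+1+\gamma},\qquad\mathbb EZ\asymp h^\gamma .$$

Let $x\ne x'$ be grid points and $\Delta=|x-x'|_\infty\ge h$. Choose $\ell$ with $\Delta/8<2^{-\ell}\le\Delta/4$, and $i$ with $|2^\ell x'-i|_\infty\le\frac12$. The term $(\ell,i)$ occurs in $R$. Its cutoff equals one near $x'$ and vanishes near $x$.

Condition on $p$ and on all the polynomials except $T_{\ell,i}$. This determines $\mathcal E_x$. The coordinates of $\zeta_{x'}$ with multi-index $a$ in the $x$-variables are constants plus $\kappa_12^{-\ell(\beta-|a|)}w_a$, where $w_a=\partial^aT_{\ell,i}(2^\ell x'-i)$. The vector $(w_a)$ has bounded support and a bounded density. The scale factor is of order $\Delta^{1+\alpha}$ for $t_0$, and of order $\Delta^\alpha$ for $t'$.

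By (5.8), when all other coordinates are fixed, $\mathcal E_{x'}$ confines $t'$ to a set of diameter at most $Ch^\alpha$. Since $\Psi_0$ does not depend on $t'$, it also confines $t_0$ to an interval of length at most $h^{1+\alpha}$ that does not depend on $t'$. Integrating first over $t'$, and then over $t_0$, gives
$$P(\mathcal E_{x'}\mid\mathcal E_x)\le C(h/\Delta)^{(k+1)\alpha}(h/\Delta)^{1+\alpha}=C(h/\Delta)^{k+1+\gamma}.$$
At most $Cj^k$ grid points have $\Delta=jh$. Therefore
$$\mathbb EZ^2\le C\,\mathbb EZ\sum_{1\le j\le1/h}j^{-1-\gamma},\qquad P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{c\,h^\gamma}{\sum_{1\le j\le1/h}j^{-1-\gamma}} .$$
The last expression is of order $h^\gamma$ if $\gamma>0$, of order $1/\log n$ if $\gamma=0$, and of order $1$ if $\gamma<0$. Applying (5.6) with $\mathcal E=\{Z>0\}$ proves (b) for $3<\beta<4$.

Finally, let $2<\beta\le3$. Use the same construction for some $\beta'\in(3,\beta_*)$. Since $\|\cdot\|_\beta\le C\|\cdot\|_{\beta'}$, the resulting families belong to $\mathfrak F$ when $\kappa$ is small. The risk is therefore again bounded away from zero. $\square$
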